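# A knotted $n$-sphere whose projection has a connected double point set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogasa proved that for every $n\ge3$ some standard $n$-sphere in $\mathbb R^{n+2}$ has a projection, with only double points, that it shares with no unknotted knot. We give a short proof that treats all $n\ge 3$ at once. We construct a knotted sphere whose projection has a *connected* double point set. Any knot with that projection is then isotopic to this sphere or to its mirror image.

## §1. Introduction and Main results

Every classical knot diagram can be unknotted by changing crossings. This paper concerns the failure of that fact in higher dimensions.

Manifolds and maps are smooth, and corners are rounded. An *$n$-knot* is an oriented submanifold $K\subset\mathbb R^{n+1}\times\mathbb R$ that is PL homeomorphic to $S^n$. It is *unknotted* if a diffeomorphism of $\mathbb R^{n+2}$ takes it to the unit sphere of $\mathbb R^{n+1}\times\{0\}$. Orientations play no role in this definition, since they can be corrected by reflections.

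Write $\pi:\mathbb R^{n+1}\times\mathbb R\to\mathbb R^{n+1}$ for the map that forgets the last coordinate. When $\pi|_K$ is a self-transverse immersion, $P=\pi(K)$ is called the *projection* of $K$. Its *singular point set* consists of the points with more than one preimage in $K$.

**Theorem 1.1** (Ogasa [6, Theorem 1.3]). *For every $n\ge3$ there is a projection $P$ such that:*

1. *no unknotted knot has projection $P$;*
2. *all singular points of $P$ are double points;*
3. *some $n$-knot diffeomorphic to the standard sphere has projection $P$.*

The proof in [6] immerses the punctured Kummer surface in $\mathbb R^4$ and controls all crossing choices by the signature. It reaches $n>3$ through the unknotting theorem for simple knots and repeated spinning. For $n\ge5$, Ogasa [5] gave a smaller example, whose singular point set has two components, by spinning a 5-knot. He asked how few components are needed in the remaining dimensions [7, §3].

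We deduce Theorem 1.1 from the following result.

**Theorem 1.2.** *For every $n\ge3$ there is an $n$-knot $K$ with a projection $P$ such that:*

1. *the singular point set of $P$ is connected and consists of double points;*
2. *$K$ is diffeomorphic to the standard sphere;*
3. *$K$ is not unknotted.*

With a connected singular point set, the only possible crossing change gives the mirror image (§4). So just one knot has to be examined. Elementary handle moves show that it is a standard sphere (§2), and a $3\times3$ determinant shows that it is knotted (§3). Theorem 1.2 also answers Problem A of [5] negatively for $n=3,4$.

**Note.** Two ideas come from [5] and [6]: to present the knot as the boundary of a handlebody, and to use the constancy of "over" and "under" on each component of the singular point set. Our knot lies in three pages of a book, as classical links do in Dynnikov's work [1]. Its Seifert hypersurface is an analogue of the flat plumbing baskets of Furihata, Hirasawa and Kobayashi [2]. The tools are handle slides and cancellations [3] and Seifert matrices [4].

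## §2. Proof of Theorem 1.2 (1) and (2)

We first define a link $L$ in $S^n=(\mathbb C\times\mathbb R^{n-2})\cup\{\infty\}$. It consists of three circles $a_1,a_2,a_3$ and three $(n-2)$-spheres $b_1,b_2,b_3$. We identify $\mathbb C$ with $\mathbb C\times\{0\}$.

Let $\Delta_1,\Delta_2,\Delta_3$ be the round $(n-1)$-balls in the hyperplane $\mathbb R\times\mathbb R^{n-2}$ that have the real intervals
$$[5,9],\qquad[1,4],\qquad[-8,-1]$$
as diameters. They are disjoint. Put $b_j=\partial\Delta_j$. This sphere meets $\mathbb C$ transversely, in the two ends of its interval.

Put $a_i=\partial E_i$, where $E_1,E_2,E_3$ are the following 2-discs.

- $E_1=\{|z|\le2\}\subset\mathbb C$.
- $E_2=\{|z|\ge7\}\cup\{\infty\}$.
- Slit the annulus $\{3\le|z|\le6\}$ open by deleting a thin strip along the negative imaginary axis. Join its outer edge to the disc $\{|z-9|\le1\}$ by a band that arches over $a_2$. The band lies in $\{\operatorname{Im}z>0\}\times\mathbb R^{n-2}$ and meets $\mathbb C$ only at its two ends. The result is $E_3$.

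The intersections $E_i\cap b_j$ are:

| | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|
| $E_1$ | $\emptyset$ | $\{1\}$ | $\{-1\}$ |
| $E_2$ | $\{9\}$ | $\emptyset$ | $\{-8\}$ |
| $E_3$ | $\{5,9\}$ | $\{4\}$ | $\emptyset$ |

Give the band a half twist, if necessary, so that the two points of $E_3\cap b_1$ have the same sign. Then
$$\big(|\operatorname{lk}(a_i,b_j)|\big)=\begin{pmatrix}0&1&1\\1&0&1\\2&1&0\end{pmatrix}.\tag{$*$}$$

**Lemma 2.1.** *Give the components of $L$ the $0$-framings if $n=3$, and any framings if $n>3$. Then surgery on $L$ yields the standard $S^n$.*

**Proof.** Let $m$ be the circle $|z-9|=1$. By construction, $a_3$ is a band sum of $m$ with the circles $|z|=6$ and $|z|=3$. These are framed parallels of $a_2$ and $a_1$. (For $n>3$ all parallels of a circle are isotopic, because $\pi_1S^{n-2}=1$.) So sliding $a_3$ over $a_1$ and then over $a_2$ replaces it by $m$, with some framing.

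Suppose that $\Delta_j$ meets the other components of a link in just one transverse point, lying on a circle $a$. Then $a$ and $b_j$ can be deleted without changing the result of the surgery. Indeed, $b_j$ is a meridian of $a$. After the surgery on $a$ it is isotopic to the core of the inserted $D^2\times S^{n-2}$, with the product framing, and surgery on this core undoes the surgery on $a$. (For $n>3$ the framing of $b_j$ is unique, because $\pi_{n-2}SO(2)=0$.)

Now $\Delta_2$ meets only $a_1$, once, so we delete $a_1$ and $b_2$. Then $\Delta_3$ meets only $a_2$, once, so we delete $a_2$ and $b_3$. Finally $\Delta_1$ meets $m$ once, so we delete $m$ and $b_1$. The empty link remains. $\square$

Since $E_i\cap b_i=\emptyset$, a small $n$-ball neighbourhood $R_i$ of $E_i$ contains $a_i$ and misses $b_i$. Join $a_i$ to $b_i$ by an arc $\gamma_i$ that crosses $\partial R_i$ exactly once, transversely. As $n\ge3$, we may take the three arcs disjoint, with interiors missing $L$. Let $N_1,N_2,N_3$ be disjoint thin regular neighbourhoods of the sets $a_i\cup\gamma_i\cup b_i$. Each $\partial N_i$ is a connected sum of two copies of $S^1\times S^{n-2}$. **It is connected, because $n\ge3$.**

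We now construct the knot. Regard $S^n$ as the unit sphere of $\mathbb R^{n+1}$, and embed $S^n\times D^2$ in $\mathbb R^{n+1}\times\mathbb R$ by
$$(x,(s,h))\mapsto((2+s)x,\,h).$$
In these coordinates $\pi$ is the map $(x,(s,h))\mapsto(x,s)$. The embedding extends to the usual decomposition
$$S^{n+2}=\mathbb R^{n+2}\cup\{\infty\}=(S^n\times D^2)\cup(D^{n+1}\times S^1).$$
Take the following four points of $S^1$, listed counterclockwise:
$$v_0=(0,-1),\qquad v_1=(1,0),\qquad v_2=(\tfrac35,\tfrac45),\qquad v_3=(-1,0).$$
Let $I_i\subset D^2$ be the radius ending at $v_i$. Put $N_0=S^n$, and define
$$V=\bigcup_{i=0}^3\Big((N_i\times I_i)\cup(D^{n+1}\times\{v_i\})\Big),\qquad K=\partial V.$$
The term $i=0$ is a ball with boundary $S^n\times\{0\}$. Thus $V$ is an $(n+1)$-manifold, obtained from this ball by gluing on three copies of $D^{n+1}$ by the identity maps of $N_1,N_2,N_3$. Its boundary $K$ is the union of

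- the *floor* $\big(S^n-\operatorname{Int}(N_1\cup N_2\cup N_3)\big)\times\{0\}$,
- the three *walls* $\partial N_i\times I_i$, and
- the three *roofs* $(S^n-\operatorname{Int}N_i)\times\{v_i\}$.

We round the two corners of the $i$-th wall slightly, inside the page $S^n\times I_i$.

**Proof of Theorem 1.2 (1).** The map $\pi$ embeds each page $S^n\times I_i$ $(i=1,2,3)$, so $\pi|_K$ is an immersion. In the projection the floor lies at $s=0$, and the roofs lie at $s=1$, $s=\frac35$ and $s=-1$. Each wall runs from the floor to its own roof.

The $N_i$ are disjoint, so the only crossing is that of the first wall with the second roof. They meet transversely in $\partial N_1\times\{\frac35\}$. This set consists of double points and is connected. $\square$

**Lemma 2.2.** *$V$ is diffeomorphic to $D^{n+1}$ with $2$-handles attached along the $a_i$ and $(n-1)$-handles attached along the $b_i$. If $n=3$, all framings are $0$.*

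**Proof.** Consider the copy of $D^{n+1}$ that is glued along $N_i$. The sphere $\partial R_i$ bounds a standard $n$-disc that cuts this copy into two balls. Thicken the disc to a slab $D^n\times[-1,1]$. Since $\gamma_i$ crosses $\partial R_i$ once, the slab meets the rest of $V$ in
$$(D^n\times\{\pm1\})\cup(D^{n-1}\times[-1,1]),\qquad\text{where }D^{n-1}=N_i\cap\partial R_i .$$
This set is an $n$-ball, so deleting the slab does not change the diffeomorphism type of $V$.

Two balls remain. After we retract the two halves of the tube around $\gamma_i$, they are glued along tubular neighbourhoods of $a_i$ and $b_i$, respectively. Each of these spheres is unknotted in the boundary of its ball. A ball glued along a tubular neighbourhood of an unknotted $k$-sphere in its own boundary is a $(k+1)$-handle. For $n=3$ the identity gluing preserves the longitude of linking number $0$, so the framing is $0$. $\square$

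**Proof of Theorem 1.2 (2).** By Lemma 2.2, $K=\partial V$ is the result of surgery on $L$. By Lemma 2.1, it is the standard sphere. $\square$

## §3. Proof of Theorem 1.2 (3)

We use the usual Seifert matrix test (see [4]), whose short proof is recalled in the Appendix. For a cycle $x$ in a Seifert hypersurface, $x^+$ and $x^-$ denote its push-offs to the two sides.

**Theorem 3.1 (known).** *Let $V$ be a connected Seifert hypersurface, with torsion-free homology, for an unknotted $n$-knot, $n\geq 3$. Let $\{x_i\}$ and $\{y_j\}$ be bases of $H_2(V)$ and $H_{n-1}(V)$. Then the matrix*
$$\big(t\operatorname{lk}(x_i^+,y_j)-\operatorname{lk}(x_i^-,y_j)\big)$$
*is invertible over $\mathbb Z[t,t^{-1}]$.*

Rounding corners does not affect linking numbers, so we compute with $V$ exactly as defined in §2. For a sphere $c\subset S^n$, let $\hat c\subset D^{n+1}$ be the cone on $c$. For an arc $\lambda\subset D^2$ with ends on $S^1$, define a cycle in $S^{n+2}$ by
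$$c*\lambda=(c\times\lambda)\cup(\hat c\times\partial\lambda).$$

**Lemma 3.2.** *Let $c$ be a circle and $d$ an $(n-2)$-sphere in $S^n$, with $c\cap d=\emptyset$. Let $\lambda,\mu$ be arcs as above, with four distinct ends. Then $\operatorname{lk}(c*\lambda,d*\mu)=\pm\operatorname{lk}(c,d)$ if $\partial\mu$ separates the two points of $\partial\lambda$ in $S^1$. Otherwise it is $0$.*

**Proof.** Since $c\cap d=\emptyset$, the two cycles stay disjoint during any homotopy of $\lambda$ that fixes its ends. So we may take $\lambda$ to be an arc of $S^1$, containing one end of $\mu$ in the first case and none in the second. Then $c*\lambda$ bounds $\hat c\times\lambda$. Each end of $\mu$ in $\lambda$ contributes $\pm\,\hat c\cdot\hat d=\pm\operatorname{lk}(c,d)$ to the intersection number of this chain with $d*\mu$. There are no other intersections. $\square$

**Proof of Theorem 1.2 (3).** For $i=1,2,3$ put
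$$\lambda_i=I_0\cup I_i,\qquad A_i=a_i*\lambda_i,\qquad B_i=b_i*\lambda_i .$$
The cycles $A_i,B_i$ lie in $V$ and represent the six handles of Lemma 2.2. So $V$ is homotopy equivalent to a wedge of six spheres, whose homology classes are the $A_i$ and $B_i$.

We have $A_i^\pm=a_i*\lambda_i^\pm$, where $\lambda_i^\pm$ are the parallel copies of $\lambda_i$ on its two sides. Choose the positive side of $V$ so that $\lambda_i^+$ starts just after $v_0$ in the counterclockwise order. Then $\lambda_i^-$ starts just before $v_0$. Both arcs end near $v_i$.

Let $j\ne i$. The pair $\{v_0,v_j\}$ separates the ends of $\lambda_i^+$ exactly when $j<i$, and it separates those of $\lambda_i^-$ exactly when $j>i$. By Lemma 3.2 and $(*)$,
$$M=\big(t\operatorname{lk}(A_i^+,B_j)-\operatorname{lk}(A_i^-,B_j)\big)=\begin{pmatrix}0&\pm1&\pm1\\ \pm t&0&\pm1\\ \pm2t&\pm t&0\end{pmatrix}.$$
Hence
$$\det M=\pm2t\pm t^2 .$$
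Whatever the signs are, this is not a unit of $\mathbb Z[t,t^{-1}]$.

If $n>3$, then $M$ is the matrix of Theorem 3.1, so $K$ is not unknotted.

If $n=3$, the $A_i$ and $B_i$ together form a basis of $H_2(V)$. The $b_j$ are disjoint coplanar circles, so a $0$-framed parallel of $b_i$ in $N_i$ has linking number $0$ with every $b_j$. Using this parallel to represent $B_i$, Lemma 3.2 gives $\operatorname{lk}(B_i^\pm,B_j)=0$. The matrix of Theorem 3.1 therefore has the block form
$$\begin{pmatrix}M''&M\\M'&0\end{pmatrix}.$$
Its determinant is a multiple of $\det M$, so again $K$ is not unknotted. $\square$

## §4. The proof of Theorem 1.1

Take $K$ and $P$ from Theorem 1.2. Conditions (2) and (3) of Theorem 1.1 hold. To prove (1), let $K'$ be any $n$-knot with projection $P$.

Locally $P$ is one sheet or two transverse sheets. By continuity of tangent planes, $\pi$ maps a small disc of $K'$ into a single sheet. Over a given point of $P$, each sheet arises in this way at least once, since $K'$ is compact with image $P$. It arises at most once, by self-transversality. Matching the sheets of $K'$ with those of $K$, we can write
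$$K=\{(\pi(x),h(x)):x\in K\},\qquad K'=\{(\pi(x),h'(x)):x\in K\}$$
for smooth functions $h,h':K\to\mathbb R$.

For a double point $q$ of $P$, let $q_+,q_-\in K$ be its preimages, with $h(q_+)>h(q_-)$. The function $q\mapsto h'(q_+)-h'(q_-)$ is continuous and nowhere zero. The singular point set is connected, so this function has constant sign. After reflecting $K'$ in $\mathbb R^{n+1}\times\{0\}$ if necessary, the sign is positive. Then
$$x\mapsto\big(\pi(x),\,(1-u)h(x)+uh'(x)\big),\qquad 0\le u\le1,$$
is an isotopy of embeddings from $K$ to $K'$, and it extends to an ambient isotopy.

Thus a diffeomorphism of $\mathbb R^{n+2}$ takes $K$ to $K'$. Since $K$ is not unknotted, neither is $K'$. $\square$

## Appendix. The proof of Theorem 3.1

Put $\Lambda=\mathbb Z[t,t^{-1}]$ and $Y=S^{n+2}-V$. The infinite cyclic cover $\widetilde X$ of the knot complement is built from copies of $Y$ glued along copies of $\operatorname{Int}V$. Its Mayer–Vietoris sequence contains
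$$H_3(\widetilde X)\to H_2(V)\otimes\Lambda\xrightarrow{\ x\,\mapsto\, tx^+-x^-\ }H_2(Y)\otimes\Lambda\to H_2(\widetilde X).$$
For an unknotted knot $\widetilde X$ is contractible, so the middle map is an isomorphism. By Alexander duality, linking numbers identify $H_2(Y)$ with $H^{n-1}(V)=\operatorname{Hom}(H_{n-1}(V),\mathbb Z)$. With respect to $\{x_i\}$ and the basis dual to $\{y_j\}$, the middle map has the stated matrix. $\square$

## References

[1] I. A. Dynnikov, *Three-page approach to knot theory. Encoding and local moves*, Funct. Anal. Appl. 33 (1999), 260–269.

[2] R. Furihata, M. Hirasawa and T. Kobayashi, *Seifert surfaces in open books, and a new coding algorithm for links*, Bull. London Math. Soc. 40 (2008), 405–414.

[3] R. E. Gompf and A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999, Chapters 4 and 5.

[4] J. Levine, *Polynomial invariants of knots of codimension two*, Ann. of Math. 84 (1966), 537–554.

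[5] E. Ogasa, *Singularities of the projections of $n$-dimensional knots*, Math. Proc. Cambridge Philos. Soc. 126 (1999), 511–519; arXiv:1803.03221.

[6] E. Ogasa, *The projections of $n$-knots which are not the projection of any unknotted knot*, J. Knot Theory Ramifications 10 (2001); arXiv:math/0003088.

[7] E. Ogasa, *Introduction to high dimensional knots*, arXiv:1304.6053.
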